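\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\bI}{{\mathbf{I}}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\fa}{{\mathfrak{a}}}
\newcommand{\fp}{{\mathfrak{p}}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\id}{{\operatorname{id}}}
\let\la=\lambda
\let\sg=\sigma
\let\ga=\gamma
\let\eps=\varepsilon
\newcommand{\ula}{{\underline{\lambda}}}

\newtheorem{thm}{Theorem}[section]
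\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Frobenius--Schur indicators and elements of $p$-power order]
{Frobenius--Schur indicators and the elements of $p$-power order in a
semisimple group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a semisimple algebraic group in characteristic $p>0$, let $n$ be
a power of $p$ and let $\sg$ be a graph automorphism with $\sg^n=\id$. We
prove a Frobenius--Schur theorem for the variety of solutions of $x^n=1$ in
the coset $G\sg$. This variety is irreducible, and it is the image under a
finite bijective morphism of a normal Cohen--Macaulay variety whose
coordinate ring has a good filtration. The multiplicities in the filtration
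are, up to sign, the twisted $n$th Frobenius--Schur indicators of the
compact form of $G$. There is no restriction on $p$. As a special case,
every semisimple group in characteristic~$2$ has a Gelfand model induced
from the centraliser of a twisted involution.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $G$ be a connected semisimple algebraic group over an algebraically
closed field $k$ of characteristic $p>0$. We regard $G$ as obtained from a
pinned Chevalley group scheme $G_\ZZ$. Let $n>1$ be a power of $p$ and let
$\sg$ be an automorphism of $G_\ZZ$, possibly trivial, which preserves the
pinning and satisfies $\sg^n=\id$. This paper is about the variety
\[ \bI:=\{x\in G\sg \mid x^n=1\}\subseteq G\rtimes\langle\sg\rangle,\]
on which $G$ acts by conjugation.

In a finite group, the number of solutions of $x^n=1$ is
$\sum_\chi\nu_n(\chi)\chi(1)$, where $\nu_n(\chi)$ is the $n$th
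Frobenius--Schur indicator of the irreducible character $\chi$. One would
like to see this identity come from a module built on the set of solutions.
For Weyl groups and $n=2$ there is the involution module of Kottwitz
\cite{Ko}. Lusztig and Vogan \cite{LV}, and Geck and Malle \cite{GM} in the
twisted case, showed that its multiplicities are obtained by a Fourier
transform from the indicators of the unipotent characters of a finite group
of Lie type. We shall see that for the algebraic group $G$ itself there is a
module whose multiplicities are the indicators, up to sign and without any
transform.

Let $K$ be a $\sg$-stable maximal compact subgroup of $G_\ZZ(\CC)$, with
Haar measure of mass~$1$. For a dominant weight $\la$, let $\chi_\la$ be the
irreducible character of $K$ of highest weight $\la$. Its twisted $n$th
indicator (cf.\ \cite{BG}) is
\[ \nu_n(\la):=\int_K \chi_\la\bigl(g\,\sg(g)\cdots\sg^{n-1}(g)\bigr)\,dg.\]
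Let $\nabla(\la)$ be the induced (dual Weyl) module for $G$ of highest
weight $\la$. A \emph{good filtration} of a $G$-module $V$ is an ascending
filtration whose sections are of this form, and we write $(V:\nabla(\la))$
for the multiplicities. Theorem~\ref{thm:main} states that $\bI$ is
irreducible, that there is a finite bijective equivariant morphism
$Y\rightarrow\bI$ with $Y$ normal and Cohen--Macaulay, and that $k[Y]$ has
a good filtration with
\[ \bigl(k[Y]:\nabla(\la)\bigr)=|\nu_n(\la)|\qquad
   \mbox{for all dominant $\la$}.\]
Moreover $k[Y]=\Ind_H^G(k)$, where $H$ is a subgroup scheme whose group of
$k$-points is the centraliser of a generic element of $\bI$. If $\sg=\id$ and
$p$ is very good, then $Y$ is the normalisation of $\bI$. If $n=2$, then $H$
is the ordinary centraliser, and for a suitable $\sg$ every $\nabla(\la)$
occurs exactly once; see Corollary~\ref{cor:model}.

The two extreme cases have well-known counterparts in characteristic~$0$. For
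$\sg=\id$ and large $n$, the variety $\bI$ is the unipotent variety and the
multiplicities are those found by Kostant \cite{Kos} for the nilpotent cone.
For $n=2$ and type $E_8$ they are those found by Adams, Huang and Vogan
\cite{AHV} for the ``model orbit''. In characteristic $p$ and for $\sg=\id$,
the dimension of $\bI$ was computed type by type by Lawther \cite{La}; see
also Marion \cite{Mar}. The Lie algebra analogue of $\bI$ for $n=p$ was shown
to be irreducible, for good $p$, by Nakano, Parshall and Vella \cite{NPV}.
For general linear groups, Donkin \cite{Do} and Mehta and van der Kallen
\cite{MvdK} proved that all closures of nilpotent classes are normal and
Cohen--Macaulay, with good filtrations on their coordinate rings. Costantini
\cite{Co} proved that classes of involutions in characteristic~$2$ are
spherical. Irreducibility alone could be checked from the classification of
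unipotent classes; the main points here are the Cohen--Macaulay property and
the multiplicity formula, for all types, all primes and all cosets.

To prove the theorem we view $\bI$ as the fixed point set of a cyclic group
$\Gamma$ of order $n$ acting on $G^n/G$, and we define $k[Y]$ to be the
Brauer quotient \cite{Bro} of $k[G^n/G]$. This way of using the Brauer
quotient and the norm map follows Treumann and Venkatesh \cite{TV}. Lusztig
\cite[28.2]{LuQ} showed that rotation permutes the canonical basis of
invariant tensors up to sign; see also Westbury \cite{We} and Fontaine and
Kamnitzer \cite{FK}. This yields the multiplicities. The harder point is to
control the geometry of $Y$. We adapt the toric degenerations of Caldero
\cite{Ca} and Alexeev and Brion \cite{AB}, which replace $G^n/G$ by a convex
polytope. The group $\Gamma$ acts on the polytope piecewise linearly, and
$k[Y]$ degenerates to the face ring of the fixed point set. That ring is
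Cohen--Macaulay by P.~A.~Smith's theorem on fixed points of $p$-groups. This
argument is given in general form in Section~\ref{sec:brauer}; its hypotheses
are verified in Sections~\ref{sec:inv} and~\ref{sec:alg}. About unipotent
classes we use only that there are finitely many in $G\sg$ and that their
dimensions all have the same parity.

Two things are not settled here. We make no claim about the normality of
$\bI$ itself. Also, when $n>2$ and the scheme-theoretic centraliser is not
smooth, our construction determines $H$ but does not describe it explicitly.

\section{Brauer quotients and toric bases} \label{sec:brauer}

\subsection{}
In this section $\Gamma$ is any finite $p$-group. The \emph{Brauer quotient}
of an $\FF_p\Gamma$-module $V$ is
\[ \Br(V):=V^\Gamma\Big/\sum_{\Gamma'\lneq\Gamma}
   \Tr_{\Gamma'}^{\Gamma}(V^{\Gamma'}).\]
If $\Gamma$ permutes a basis of $V$, then the fixed basis elements give a
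basis of $\Br(V)$. In particular $\Br(V\otimes V')=\Br(V)\otimes\Br(V')$ for
permutation modules.

Let $A$ be a commutative $\FF_p$-algebra on which $\Gamma$ acts. Then $\Br(A)$
is an algebra, and
\[ \Nm\colon A\rightarrow\Br(A),\qquad a\mapsto\prod_{\ga\in\Gamma}\ga(a),\]
is a homomorphism of $\FF_p$-algebras, natural in $A$. To see that it is
additive, expand $\Nm(a+a')$ as a sum over the subsets of $\Gamma$. The
non-empty proper subsets fall into non-trivial orbits, so they contribute a
sum of traces.

\begin{lem}   \label{lem:homeo}
 Assume that $A$ is finitely generated, and let $\fa$ be the ideal generated
 by all $\ga(a)-a$. Then $\Nm$ induces a finite morphism from $\Spec\Br(A)$
 to the fixed point scheme $\Spec A/\fa$, which is bijective on $k$-points.
\end{lem}

\begin{proof}
We have $\Nm(\fa)=0$, and traces from proper subgroups lie in $\fa$. So there
are homomorphisms $A/\fa\rightarrow\Br(A)\rightarrow A/\fa$, the second being
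induced by $A^\Gamma\subseteq A$. In either order their composite is
$a\mapsto a^{|\Gamma|}$. Hence $\Nm$ is integral and bijective on $k$-points.
It is finite because $A^\Gamma$ is finitely generated.
\end{proof}

\begin{rem}
The involution module of a Weyl group $W$ is itself a Brauer quotient modulo
$2$ (cf.\ \cite{Lu12}). Take the Iwahori--Hecke algebra over
$\FF_2[v^{\pm1}]$ with $(T_s-v)(T_s+1)=0$, and let the group of order $2$ act
by $T_w\mapsto T_{w^{-1}}$. The Brauer quotient has a basis indexed by
$\{w\in W\mid w^2=1\}$, and the operators $m\mapsto T_smT_s$ on it are those of
\cite{LV} reduced modulo~$2$.
\end{rem}

\subsection{}
Homology is taken with coefficients in $\FF_p$. We call a simplicial action
of $\Gamma$ \emph{admissible} if the stabiliser of each simplex fixes it
pointwise. Smith's theorem, in the form we need, reads as follows. Suppose
that $\Gamma$ acts admissibly on a finite simplicial complex $D$ and that $D'$
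is a stable subcomplex with $H_*(D,D')=0$. Then $H_*(D^\Gamma,D'^\Gamma)=0$.
(See \cite[III.4.1]{Bre} for $|\Gamma|=p$; the general case follows by
induction.) Likewise, if $D$ is acyclic then so is $D^\Gamma$.

\begin{lem}   \label{lem:smith}
 Let $\Gamma$ act admissibly on a triangulation of a convex polytope $D$.
 Then $D^\Gamma$ is acyclic, and $H_i(D^\Gamma,D^\Gamma\setminus\{x\})=0$ for
 all $x\in D^\Gamma$ and all $i\neq\dim D^\Gamma$.
\end{lem}

\begin{proof}
The first assertion holds since $D$ is acyclic. Let $x\in D^\Gamma$. After
subdividing we may assume that $x$ is a vertex. Let $D_x$ be the subcomplex of
simplices not containing $x$. Then $D_x$ is a deformation retract of
$D\setminus\{x\}$, and $D_x^\Gamma$ is one of $D^\Gamma\setminus\{x\}$.

If $x\in\partial D$, then $H_*(D,D_x)=0$, so the local homology of $D^\Gamma$
at $x$ vanishes. If $x\notin\partial D$, then $H_*(D_x,\partial D)=0$, so
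\[ H_*(D^\Gamma,D^\Gamma\setminus\{x\})\cong
   H_*(D^\Gamma,(\partial D)^\Gamma).\]
The right hand side does not depend on $x$. To compute it, take $x$ in the
interior of a simplex of $D^\Gamma$ of maximal dimension. The local homology
there is $\FF_p$ in degree $\dim D^\Gamma$, and in particular this point does
not lie in $\partial D$.
\end{proof}

\subsection{}
Let $L$ be a lattice. A function on $L_\RR$ will be called \emph{piecewise
linear} if it can be built from integral linear forms by sums, differences and
maxima. A map is piecewise linear if its coordinates are. Such maps are
continuous, commute with positive scalars and are closed under composition,
and each of them is linear on the cones of some complete rational fan.

Let $C\subseteq L_\RR$ be a rational polyhedral cone and $M:=C\cap L$. Let
$\deg$ be an integral linear form which is positive on $C\setminus\{0\}$. Let
$\ell_1,\ldots,\ell_s$ be integral linear forms with common kernel $0$, and
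order $L$ lexicographically by their values. A \emph{toric basis} of a graded
commutative algebra is a basis $(b_x)_{x\in M}$, with $b_x$ homogeneous of
degree $\deg x$, such that
\[ b_xb_y=b_{x+y}+(\mbox{a linear combination of $b_w$ with $w<x+y$})\]
for all $x,y\in M$.

\begin{rem}   \label{rem:gr}
We shall repeatedly use the following standard fact. Let $A$ be a commutative
$\FF_p$-algebra with an exhaustive multiplicative filtration
$\FF_p=F_0\subseteq F_1\subseteq\cdots$. If $\gr A$ is finitely generated,
reduced and Cohen--Macaulay, then so is $A$. For the last property, note that
the Rees algebra $\bigoplus_m F_mt^m$ becomes $\gr A$ modulo $t$, and becomes
$A[t^{\pm1}]$ when $t$ is inverted.
\end{rem}

\begin{prop}   \label{prop:CM}
 Let $A$ be a graded commutative $\FF_p$-algebra with a toric basis
 $(b_x)_{x\in M}$. Let $\Gamma$ act on $A$ by graded automorphisms such that
 $\ga(b_x)=b_{\ga x}$, where each $x\mapsto\ga x$ is the restriction of a
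 piecewise linear map. Then $\Br(A)$ is finitely generated, reduced and
 Cohen--Macaulay.
\end{prop}

\begin{proof}
We may assume that $C\neq\{0\}$. The rational points are dense in $C$, so by
homogeneity and continuity the action on $M$ extends to an action on $C$
which preserves $\deg$. Choose a rational fan with support $C$ on whose cones
all elements of $\Gamma$ are linear. Its translates have the same property,
and their common refinement is $\Gamma$-stable. Hence $C^\Gamma$ is a finite
union of rational polyhedral cones. Furthermore, barycentric subdivision gives
a triangulation of the convex polytope $D:=\{x\in C\mid\deg x=1\}$ on which
$\Gamma$ acts admissibly.

The algebra $\Br(A)$ has basis $(b_x)_{x\in M^\Gamma}$. Its multiplication is
obtained from that of $A$ by deleting all $b_w$ with $w\notin M^\Gamma$.
Choose an integer $c$ such that all forms $\ell_j+c\deg$ are positive on
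$C\setminus\{0\}$. Filter $\Br(A)$ by $\ell_1+c\deg$ and pass to the
associated graded algebra, then do the same with $\ell_2+c\deg$, and so on.
After $s$ steps we reach an $L$-graded algebra $E$ with basis
$(t^x)_{x\in M^\Gamma}$ and
\[ t^xt^y=\begin{cases} t^{x+y}&\text{if }x+y\in M^\Gamma,\\
   0&\text{otherwise}.\end{cases}\]
By Remark~\ref{rem:gr} it suffices to prove the assertions for $E$. Gordan's
lemma, applied to the cones which make up $C^\Gamma$, shows that $E$ is
generated by finitely many $t^x$. No $t^x$ is nilpotent, since $M^\Gamma$ is
closed under taking multiples. As the nilradical is $L$-graded, $E$ is
reduced.

We claim that $E$ is the face ring of a fan. There are only finitely many
$L$-graded prime ideals $\fp$ of $E$. For each of them
$M_\fp:=\{x\in M^\Gamma\mid t^x\notin\fp\}$ is a finitely generated monoid;
let $C_\fp$ be the cone it spans. If $x\in C_\fp\cap L$, then $mx\in M_\fp$
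for some $m>0$, so $x$ is fixed and $(t^x)^m\notin\fp$. Thus
$M_\fp=C_\fp\cap L$. Each face of $C_\fp$ defines a graded prime ideal of
$E/\fp=\FF_p[M_\fp]$, so it is again one of our cones. If $\fp'$ is a second
graded prime and $x,y\in M_\fp$, then $x+y\in M_{\fp'}$ if and only if both
$x$ and $y$ lie in $M_{\fp'}$. Hence $C_\fp\cap C_{\fp'}$ is a face of
$C_\fp$. So the cones $C_\fp$ form a rational pointed fan $\Sigma$. The
minimal primes of $E$ are graded and have intersection $0$. Therefore
$\Sigma$ has support $C^\Gamma$, and $t^xt^y\neq0$ precisely when $x$ and $y$
lie in a common cone of $\Sigma$. This says that $E$ is the face ring
$\FF_p[\Sigma]$.

By a result of Stanley (\cite[Lemma~4.6]{St}, see also \cite[\S5]{BBR}), the
face ring of a rational pointed fan is Cohen--Macaulay if the order complex
of its face poset is Cohen--Macaulay over the ground field. Here this complex
is the cone over a triangulation of $D^\Gamma$. By Munkres' criterion
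\cite{Mu}, it is Cohen--Macaulay provided that the reduced homology of
$D^\Gamma$ and all its local homology groups vanish in degrees less than
$\dim D^\Gamma$. This holds by Lemma~\ref{lem:smith}.
\end{proof}

\section{Invariant tensors} \label{sec:inv}

\subsection{}
We return to $G_\ZZ$ and $\sg$. Let $\Lambda$ be the character lattice of the
maximal torus, $W$ the Weyl group and $w_0$ its longest element. Let $e_i,f_i$
be the Chevalley generators given by the pinning. For $\la\in\Lambda$ put
\[ \la^*:=-w_0\la\qquad\mbox{and}\qquad
   h(\la):=\langle\la,2\rho^\vee\rangle,\]
where $2\rho^\vee$ is the sum of the positive coroots. For dominant $\la$, let
$\nabla_\ZZ(\la)$ be the contravariant dual of the Weyl lattice, so that
$k\otimes\nabla_\ZZ(\la)=\nabla(\la)$. Let $\cB(\la)$ be the corresponding
crystal, with highest element $\eta_\la$ and lowest element $\xi_\la$.

For a sequence $\ula=(\la_1,\ldots,\la_m)$ of dominant weights, let
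$\nabla_\ZZ(\ula)$ and $\cB(\ula)$ be the tensor products of these modules and
of these crystals. We write elements of $\cB(\ula)$ as tuples. Lusztig
\cite[27.3]{LuQ} has defined a canonical basis of the corresponding tensor
product of modules for the quantum group. Specialising at $v=1$ and passing to
the contravariant dual, we obtain a $\ZZ$-basis $\{[b]\mid b\in\cB(\ula)\}$ of
$\nabla_\ZZ(\ula)$ consisting of weight vectors. It has the following
properties.
\begin{itemize}
\item[(B1)] We have $e_i^{(a)}[b]=[\tilde e_i^{\,a}b]$ for $a=\eps_i(b)$, and
 $e_i^{(a)}[b]=0$ for $a>\eps_i(b)$. The same holds for $f_i$, $\tilde f_i$
 and $\varphi_i$. See \cite[\S5.1]{Ka}.
\item[(B2)] For tuples $b,b'$, the difference $[b,b']-[b]\otimes[b']$ is a
 combination of vectors $[c]\otimes[c']$ with $\wt c>\wt b$ and
 $\wt c'<\wt b'$. This is dual to \cite[27.3.2, 27.3.6]{LuQ}.
\item[(B3)] Let $\sg\colon\nabla_\ZZ(\la)\rightarrow\nabla_\ZZ(\sg\la)$ be
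 the isomorphism with $\sg(gv)=\sg(g)\sg(v)$ and
 $\sg[\eta_\la]=[\eta_{\sg\la}]$. Then, on tensor products,
 $\sg[b_1,\ldots,b_m]=[\sg b_1,\ldots,\sg b_m]$. This holds by transport of
 structure.
\end{itemize}
Fix a reduced word $(i_1,\ldots,i_N)$ for $w_0$. The \emph{string} of
$b\in\cB(\la)$ is $a(b)=(a_1,\ldots,a_N)$, where $a_1=\eps_{i_1}(b)$,
$a_2=\eps_{i_2}(\tilde e_{i_1}^{\,a_1}b)$, and so on. By Littelmann \cite{Li}
and Berenstein and Zelevinsky \cite{BZ} we have:
\begin{itemize}
\item[(B4)] $\tilde e_{i_N}^{\,a_N}\cdots\tilde e_{i_1}^{\,a_1}b=\eta_\la$,
 and $b\mapsto(\la,a(b))$ is a bijection from $\coprod_\la\cB(\la)$ onto the
 set of points of $\Lambda\oplus\ZZ^N$ in a rational polyhedral cone $C_0$.
 The strings for two reduced words are related by a piecewise linear map.
\end{itemize}
Accordingly we identify $m$-tuples $(b_1,\ldots,b_m)$, for all $\ula$ at once,
with the lattice points of $C_0^m$.

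\begin{lem}   \label{lem:PL}
 On $m$-tuples, the functions $\eps_i$ and $\varphi_i$, the map $\sg$ and the
 map $(b,c)\mapsto\tilde f_i^{\,c}b$ (for $0\leq c\leq\varphi_i(b)$) are
 restrictions of piecewise linear maps.
\end{lem}

\begin{proof}
Let $m=1$. The weight of $b$ is linear in $(\la,a(b))$. If the reduced word
begins with $i$, then $\eps_i(b)=a_1$, and $\tilde f_i^{\,c}$ adds $c$ to
$a_1$. Also $\varphi_i(b)=\eps_i(b)+\langle\wt b,\alpha_i^\vee\rangle$. The
string of $\sg b$ for the word $(\sg i_1,\ldots,\sg i_N)$ is $a(b)$. So the
claim follows from (B4).

For $m>1$ we have $\tilde f_i^{\,c}(b,b')=(\tilde f_i^{\,c'}b,
\tilde f_i^{\,c-c'}b')$. The tensor product rule for crystals expresses $c'$,
$\eps_i(b,b')$ and $\varphi_i(b,b')$ as piecewise linear functions of $c$ and
of the values of $\eps_i,\varphi_i$ on $b$ and $b'$. Now use induction.
\end{proof}

\subsection{}
Let $S:=\bigoplus_\la\nabla_\ZZ(\la)$, with the Cartan product normalised by
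$[\eta_\la][\eta_\mu]=[\eta_{\la+\mu}]$ and graded by $h(\la)$. Consider the
algebra of invariant tensors
\[ P:=(S^{\otimes n})^{G_\ZZ}=\bigoplus_{\ula}P(\ula),\qquad
   P(\ula):=\nabla_\ZZ(\ula)^{G_\ZZ}.\]

\begin{lem}   \label{lem:toric}
 The vectors $[b_1]\otimes\cdots\otimes[b_n]$ form a toric basis of
 $S^{\otimes n}$. The vectors $[b_1,\ldots,b_n]$ which are invariant form a
 toric basis of $P$.
\end{lem}

\begin{proof}
We first treat $S$, following \cite{Ca}. For $v\in\nabla_\ZZ(\la)$, let
$\Phi_v\in\ZZ[t_1,\ldots,t_N]$ be the coefficient of $[\eta_\la]$ in
$\exp(t_Ne_{i_N})\cdots\exp(t_1e_{i_1})v$. Then $\Phi_{vv'}=\Phi_v\Phi_{v'}$.
By (B1) and (B4), the lexicographically leading term of $\Phi_{[b]}$ is
$t^{a(b)}$, with coefficient~$1$. Distinct elements of $\cB(\la)$ have
distinct strings. Hence $[b][b']$ is the basis vector with string
$a(b)+a(b')$ plus a combination of basis vectors with smaller strings.

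Now order the $n$-tuples lexicographically, first by the coordinates of
$\ula$, then by $-h(\wt b_1),\ldots,-h(\wt b_n)$, and then by the entries of
$a(b_1),\ldots,a(b_n)$. Weights add under multiplication, so the pure tensors
form a toric basis. By (B2) and induction, $[b_1,\ldots,b_n]$ equals
$[b_1]\otimes\cdots\otimes[b_n]$ plus smaller pure tensors. Hence the vectors
$[b_1,\ldots,b_n]$ also form a toric basis of $S^{\otimes n}$.

Let $v=\sum c_b[b]\neq0$ and let $a$ be the largest value of $\eps_i(b)$ with
$c_b\neq0$. Then $e_i^{(a)}v\neq0$ by (B1). So the kernel of $e_i$ is spanned
by the $[b]$ with $\eps_i(b)=0$, and similarly for $f_i$. Thus $P$ is spanned
by the basis vectors indexed by the lattice points of the set
$C_1\subseteq C_0^n$ on which all $\eps_i$ and $\varphi_i$ vanish. By
Lemma~\ref{lem:PL}, $C_1$ is a finite union of rational polyhedral cones. Its
lattice points are closed under addition, because $P$ is a subalgebra. So
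$C_1$ is convex, and hence is a rational polyhedral cone.
\end{proof}

Define an automorphism $\tau$ of $P$ as the restriction of
\[ v_1\otimes v_2\otimes\cdots\otimes v_n\mapsto
   (-1)^{h(\la_1)}\,v_2\otimes\cdots\otimes v_n\otimes v_1\qquad
   (v_j\in\nabla_\ZZ(\la_j)).\]
That $\tau$ permutes the basis is due to Lusztig \cite[28.2]{LuQ}, and the
permutation is the promotion operator of \cite{We}. We give the proof because
we need the formula.

\begin{prop}   \label{prop:rot}
 The map $\tau$ permutes the toric basis of $P$, and the permutation is the
 restriction of a piecewise linear map.
\end{prop}

\begin{proof}
Put $\dot s_i:=\exp(-e_i)\exp(f_i)\exp(-e_i)$ and
$\dot w_0:=\dot s_{i_N}\cdots\dot s_{i_1}$. Let $v$ be a weight vector and
$a=|\langle\wt v,\alpha_i^\vee\rangle|$. Then $\dot s_iv=f_i^{(a)}v$ if
$e_iv=0$, and $\dot s_iv=(-1)^ae_i^{(a)}v$ if $f_iv=0$. With (B1) this gives
$\dot w_0[\xi_\la]=(-1)^{h(\la)}[\eta_\la]$. It also gives, for any $[b]$
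killed by all $e_i$,
\[ \dot w_0[b]=[b^-],\qquad\mbox{where}\quad
   b^-:=\tilde f_{i_N}^{\max}\cdots\tilde f_{i_1}^{\max}\,b.\]

Let $\la=\la_1$ and $V=\nabla_\ZZ(\la_2,\ldots,\la_n)$. Write an invariant
$u\neq0$ of $\nabla_\ZZ(\la)\otimes V$ as $\sum_{c\in\cB(\la)}[c]\otimes u_c$.
Since $\QQ\otimes\nabla_\ZZ(\la)$ is simple, all $u_c$ are non-zero, and
$u_{\xi_\la}$ is killed by all $e_i$. If $u$ is a basis vector, then (B2)
forces $u=[\xi_\la,b]$ with $u_{\xi_\la}=[b]$. As $\dot w_0u=u$, we obtain
$u_{\eta_\la}=(-1)^{h(\la)}[b^-]$. So the component of $\tau(u)$ along
$[\eta_\la]$ in the last factor is $[b^-]$.

In the same way, (B2) shows that each invariant basis vector of
$V\otimes\nabla_\ZZ(\la)$ has the form $[b',\eta_\la]$, with component $[b']$
along $[\eta_\la]$. Expanding $\tau(u)$ in these vectors and comparing
components, we conclude that
\[ \tau[\xi_\la,b]=[b^-,\eta_\la].\]
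This is piecewise linear by Lemma~\ref{lem:PL}.
\end{proof}

\section{The algebra of $n$th roots} \label{sec:alg}

\subsection{}
Let $\cO:=\ZZ[G_\ZZ]$, with $G_\ZZ\times G_\ZZ$ acting by left and right
translation. Then $\QQ\otimes\cO$ is the direct sum of the simple modules of
highest weights $(\la^*,\la)$. Let $F_m\cO$ be the intersection of $\cO$ with
the sum of those for which $h(\la)\leq m$. This is a multiplicative filtration
by pure sublattices of finite rank. It is stable under $\sg$, which acts by
$\sg f:=f\circ\sg^{-1}$. The following is the integral form of a theorem of
Donkin and Koppinen.

\begin{lem}   \label{lem:DK}
 There is an isomorphism of algebras
 \[ \gr\cO\cong\bigoplus_\la\nabla_\ZZ(\la^*)\otimes\nabla_\ZZ(\la)
    \subseteq S\otimes S,\]
 compatible with the actions of $G_\ZZ\times G_\ZZ$ and of $\sg$.
\end{lem}

\begin{proof}
Let $\delta_\la(y)$ be the coefficient of $[\xi_\la]$ in $y[\eta_\la]$. This
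is the highest weight vector of weight $(\la^*,\la)$ in $\cO$ with
$\delta_\la(\dot w_0)=1$. So it spans its weight space in $\gr_{h(\la)}\cO$,
and we have $\delta_\la\delta_\mu=\delta_{\la+\mu}$ and
$\sg\delta_\la=\delta_{\sg\la}$. Frobenius reciprocity gives a module
homomorphism
\[ \gr_m\cO\rightarrow\bigoplus_{h(\la)=m}\nabla_\ZZ(\la^*)\otimes
   \nabla_\ZZ(\la),\qquad\delta_\la\mapsto[\eta_{\la^*}]\otimes[\eta_\la].\]
Let $\ell$ be a prime. The largest submodule of $\cO/\ell\cO$ whose right
weights $\mu$ all satisfy $h(\mu)\leq m$ has a good filtration with one
section of highest weight $(\la^*,\la)$ for each $\la$ with $h(\la)\leq m$;
see \cite[II.4.20]{Ja}. It contains the reduction of $F_m\cO$, and so equals
it for reasons of dimension. Hence the above map is bijective modulo every
prime, and so is bijective. Compatibility with products and with $\sg$ can be
checked over $\QQ$ on highest weight vectors, where we have just seen it.
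\end{proof}

\subsection{}
Let $z:=(2\rho^\vee)(-1)$. This is a central element of $G_\ZZ(\ZZ)$ with
$z^2=1$ and $\sg(z)=z$, and it acts on $\nabla_\ZZ(\la)$ as $(-1)^{h(\la)}$.
Over $\ZZ$, define
\[ X:=\{(g_1,\ldots,g_n)\in G_\ZZ^n\mid g_n\cdots g_2g_1=z^{n-1}\}.\]
The cyclic group $\Gamma=\langle\ga\rangle$ of order $n$ acts on $G_\ZZ^n$ and
on $X$ by
\[ \ga(g_1,\ldots,g_n)=(\sg g_2,\ldots,\sg g_n,\sg g_1).\]
In characteristic $p$ we have $z^{n-1}=1$, since either $n$ is odd or $p=2$.
Hence $(g_1,\ldots,g_n)\mapsto g_n\sg$ identifies $X(k)^\Gamma$ with $\bI$.

Define a morphism $G_\ZZ^n\rightarrow X$, $(y_j)\mapsto(g_j)$, by
\[ g_j=z\,y_{j+1}y_j^{-1}\quad(1\leq j<n),\qquad g_n=y_1y_n^{-1}.\]
It is a trivial torsor for the diagonal action of $G_\ZZ$ by right
translation. So $A:=\ZZ[X]$ is the ring of invariants of $\cO^{\otimes n}$ for
this action. The automorphism $\ga$ of $X$ lifts to
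$(y_j)\mapsto(\sg y_2,\ldots,\sg y_n,z\,\sg y_1)$; for $\sg=\id$ this is the
twisted cyclic shift of Fock and Goncharov \cite{FG}. Thus $\ga$ acts on $A$
as the restriction of
\begin{equation*}
 f_1\otimes\cdots\otimes f_n\mapsto
 \sg f_2\otimes\cdots\otimes\sg f_n\otimes\sg(zf_1).\tag{$*$}
\end{equation*}
Left translation of the $y_j$ defines an action
$G_\ZZ^n\times X\rightarrow X$, which is $\Gamma$-equivariant. We identify the
fixed subgroup $(G^n)^\Gamma$ with $G$ by the first projection. It then acts
on $X(k)^\Gamma=\bI$ by conjugation.

We give $A$ the filtration induced by the tensor product filtration of
$\cO^{\otimes n}$. It is stable under $\Gamma$ and $G_\ZZ^n$. Put
$\ula^*:=(\la_1^*,\ldots,\la_n^*)$.

\begin{lem}   \label{lem:grA}
 We have
 \[ \gr A\cong\bigoplus_{\ula}\nabla_\ZZ(\ula^*)\otimes P(\ula).\]
 This algebra has a toric basis which $\Gamma$ permutes by piecewise linear
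 maps. The filtration of $A$ splits as a filtration of $\ZZ\Gamma$-modules.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:DK}, the right hand side is the ring of invariants in
$\gr(\cO^{\otimes n})$, and $\gr A$ embeds in it. Let $\ell$ be a prime. Tensor
products of modules with good filtration have a good filtration \cite{Ma}. So
the reductions modulo $\ell$ of $F_m(\cO^{\otimes n})$ and
$\gr_m(\cO^{\otimes n})$ have good filtrations for the diagonal right action.
On such modules, taking invariants is exact and the dimension of the
invariants is the same as in characteristic~$0$; see \cite[II.4.13]{Ja}. The
second fact shows that here taking invariants commutes with reduction modulo
$\ell$. The first then shows that the embedding is surjective modulo $\ell$.
This proves the formula.

The pure tensors in $S^{\otimes n}$ and the basis of $P$ together give a toric
basis of $S^{\otimes n}\otimes P$, by Lemma~\ref{lem:toric}. The subalgebra
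$\gr A$ is spanned by the part of this basis cut out by linear equations on the
highest weights, so it inherits a toric basis. By ($*$), $\ga$ acts on
$S^{\otimes n}$ as $\sg$ composed with the cyclic shift, and on $P$ as
$\sg\tau$. So the second assertion follows from (B3), Lemma~\ref{lem:PL} and
Proposition~\ref{prop:rot}.

In particular, each $\gr_mA$ is a permutation lattice for $\Gamma$. If $V,V'$
are permutation lattices, then so is $\Hom_\ZZ(V,V')$, and Shapiro's lemma
gives $\Ext^1_{\ZZ\Gamma}(V,V')=H^1(\Gamma,\Hom_\ZZ(V,V'))=0$. Hence the
filtration splits.
\end{proof}

The last step is the reason for working over $\ZZ$ and for introducing $z$:
extensions of permutation modules over $\FF_p$ need not split.

\subsection{}
We now define
\[ R:=k\otimes_{\FF_p}\Br(A/pA)\qquad\mbox{and}\qquad Y:=\Spec R.\]

\begin{prop}   \label{prop:R}
 The algebra $R$ is finitely generated, reduced and Cohen--Macaulay. The group
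 $G$ acts on $Y$, and there is a finite bijective equivariant morphism
 $\pi\colon Y\rightarrow\bI$. As a $G$-module, $R$ has a good filtration with
 \[ (R:\nabla(\la))=(-1)^{h(\la)}\nu_n(\la).\]
\end{prop}

\begin{proof}
A bar will denote reduction modulo $p$. By the splitting in
Lemma~\ref{lem:grA}, $\bar A$ is a permutation module and the spaces
$\Br(F_m\bar A)$ form a filtration of $\Br(\bar A)$ with
\[ \gr\Br(\bar A)\cong\Br(\gr\bar A).\]
So the first assertion follows from Proposition~\ref{prop:CM} and
Remark~\ref{rem:gr}; these properties are preserved by extending scalars from
$\FF_p$ to $k$. Lemma~\ref{lem:homeo} provides the finite bijective
morphism~$\pi$.

Next we construct the action. Let $Q:=\bar\cO^{\otimes n}$ be the Hopf algebra
of $G^n$ over $\FF_p$. Choose a basis $(f_j)$ of the first tensor factor and
transport it to the other factors by $\Gamma$. The products form a basis of
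$Q$ which is permuted by $\Gamma$, with fixed elements $\Nm(f_j)$. So
$\Br(Q)\cong\bar\cO$. Under this identification $\Nm\colon Q\rightarrow\Br(Q)$
is restriction to the subgroup $G=(G^n)^\Gamma$, since both maps are
$\Gamma$-invariant algebra homomorphisms and they agree on the first factor.
By naturality of $\Nm$, the Hopf algebra structure induced on $\Br(Q)$ is
that of $\bar\cO$.

Let $V$ be a permutation module with a $\Gamma$-equivariant coaction of $Q$.
Applying $\Br$ gives a coaction $\Br(V)\rightarrow\Br(V)\otimes\bar\cO$, so
$\Br(V)$ is a $G$-module, functorially in $V$. If $V$ is an algebra and the
coaction is multiplicative, then $G$ acts by algebra automorphisms, and
$\Nm\colon V\rightarrow\Br(V)$ is $G$-equivariant by naturality. Taking
$V=\bar A$, we obtain an action on $Y$ for which $\pi$ is equivariant and the
filtration of $R$ is stable.

It remains to find the sections. Only those $\ula$ which are fixed by $\Gamma$
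contribute to $\Br(\gr\bar A)$. These are the sequences
$\ula=(\la,\sg^{-1}\la,\ldots,\sg^{1-n}\la)$, and the contribution is
\[ \Br\bigl(\bar\nabla_\ZZ(\ula^*)\bigr)\otimes\Br\bigl(\bar P(\ula)\bigr),\]
with $G$ acting trivially on the second factor. The norm of the algebra
$\bar S^{\otimes n}$ maps $\bar\nabla_\ZZ(\la^*)\otimes1\otimes\cdots\otimes1$
equivariantly to the first factor, and it maps a basis to a basis. So $R$ has
a good filtration, and $(R:\nabla(\la^*))$ is the number of basis vectors of
$P(\ula)$ fixed by $\ga$. This number is the trace of $\ga$ on
$\CC\otimes P(\ula)$.

Identify the $j$th factor of $\CC\otimes\nabla_\ZZ(\ula)$ with
$\CC\otimes\nabla_\ZZ(\la)$ by means of $\sg^{j-1}$. Then $g\in K$ acts as
$g\otimes\sg(g)\otimes\cdots\otimes\sg^{n-1}(g)$, and $\ga$ becomes
$(-1)^{h(\la)}$ times the cyclic shift. The trace of
$u_1\otimes\cdots\otimes u_n$ composed with this shift is the trace of
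$u_1\cdots u_n$. Averaging over $K$ shows that the trace of $\ga$ on the
invariants is $(-1)^{h(\la)}\nu_n(\la)$. In particular $\nu_n(\la)$ is real,
so $\nu_n(\la^*)=\overline{\nu_n(\la)}=\nu_n(\la)$. Since $h(\la^*)=h(\la)$,
the formula follows.
\end{proof}

\section{Frobenius--Schur indicators and good filtrations} \label{sec:FS}

\subsection{}
All elements of $\bI$ are unipotent. We need two facts about the unipotent
elements of $G\sg$, both valid in every characteristic.
\begin{itemize}
\item[(U1)] They form finitely many $G$-classes; see Lusztig \cite{Lu76} and
 Spaltenstein \cite[I.4.1]{Sp}.
\item[(U2)] For such an element $x$ we have $\dim C_G(x)=r+2\dim\mathfrak{B}_x$,
 where $\mathfrak{B}_x$ is the variety of Borel subgroups normalised by $x$
 and $r$ is the rank of $C_G(\sg)$; see \cite[II.10.15]{Sp}. So the dimensions
 of all these classes have the same parity.
\end{itemize}
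Here $C_G(x)$ denotes the ordinary (reduced) centraliser. We write
$\mathbf{C}_G(x)$ for the scheme-theoretic centraliser.

\begin{thm}   \label{thm:main}
 Let $G$ be a connected semisimple group over an algebraically closed field
 $k$ of characteristic $p>0$. Let $n>1$ be a power of $p$, let $\sg$ be a
 pinned automorphism with $\sg^n=\id$, and let $\bI=\{x\in G\sg\mid x^n=1\}$.
 \begin{enumerate}[{\rm(a)}]
 \item The variety $\bI$ is the closure of the $G$-class of a single
  element $x$.
 \item There is a subgroup scheme $H$ with
  $C_G(x)\subseteq H\subseteq\mathbf{C}_G(x)$ such that $R=\Ind_H^G(k)$. The
  variety $Y=\Spec R$ is normal and Cohen--Macaulay, and
  $\pi\colon Y\rightarrow\bI$ is finite and bijective.
 \item The module $\Ind_H^G(k)$ has a good filtration in which $\nabla(\la)$
  occurs exactly $|\nu_n(\la)|$ times, for every dominant weight $\la$.
 \end{enumerate}
 If $\mathbf{C}_G(x)$ is smooth, for example if $\sg=\id$ and $p$ is very good
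 for $G$, then $H=C_G(x)$ and $Y$ is the normalisation of $\bI$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:R} we have $\dim R^G=(R:\nabla(0))=1$. As $G$ is
connected, it fixes all idempotents of $R$; so $Y$ is connected. Being
Cohen--Macaulay, $Y$ is therefore equidimensional.

The morphism $\pi$ induces a bijection between the orbits on $Y$ and on $\bI$
which preserves dimensions. By (U1) each irreducible component of $Y$ contains
a dense orbit, and by (U2) all other orbits have codimension at least~$2$.
Since $Y$ is reduced, the dense orbits consist of smooth points. Thus $Y$ is
Cohen--Macaulay and smooth in codimension~$1$, and so it is normal by Serre's
criterion. A connected normal variety is irreducible. This proves (a).

Let $y\in Y$ be the point above $x$ and let $H$ be its scheme-theoretic
stabiliser. Then $H\subseteq\mathbf{C}_G(x)$, and $H(k)=C_G(x)$ because $\pi$
is bijective. The orbit of $y$ is isomorphic to $G/H$, and its complement in
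the normal variety $Y$ has codimension at least~$2$. Hence
$R=k[G/H]=\Ind_H^G(k)$. Now (b) and (c) follow from Proposition~\ref{prop:R},
as multiplicities are non-negative.

If $\mathbf{C}_G(x)$ is smooth, then $H=\mathbf{C}_G(x)$ and $\pi$ is
birational. For the smoothness of centralisers in very good characteristic,
see \cite[I.5]{SS}.
\end{proof}

\begin{exmp}
Let $\sg=\id$. Write $m_\la(\mu)$ for the multiplicity of the weight $\mu$ in
$\nabla(\la)$, taken to be $0$ if $\mu\notin\Lambda$, and let $\rho$ be half
the sum of the positive roots. Weyl's integration formula gives (see
\cite{AG})
\[ \nu_n(\la)=\sum_{w\in W}(-1)^{l(w)}\,m_\la\bigl((\rho-w\rho)/n\bigr).\]
\begin{enumerate}
 \item For large $n$ only $w=1$ contributes, and $\bI$ is the unipotent
  variety. We obtain Kostant's multiplicities $m_\la(0)$.
 \item Let $G=\operatorname{SL}_2$ and $p=2$. For every $n$, $\bI$ is the
  unipotent variety. We have $C_G(x)=U$, a maximal unipotent subgroup, and
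  $\mathbf{C}_G(x)=U\times\mu_2$. For $n=2$ all $\nabla(\la)$ occur in $R$, so
  $H=U$. For $n\geq4$ only those with $\la$ even occur, so $H=U\times\mu_2$.
  Thus neither of the two centralisers can replace $H$ in general.
\end{enumerate}
\end{exmp}

\subsection{}
For involutions the subgroup scheme can be removed from the statement.

\begin{cor}   \label{cor:model}
 Let $p=n=2$ and let $x$ lie in the dense class of $\bI$. Then
 $\Ind_{C_G(x)}^G(k)$ has a good filtration in which $\nabla(\la)$ occurs once
 if $\sg\la=\la^*$, and does not occur otherwise. In particular, if $\sg$ is
 the pinned automorphism which acts on $\Lambda$ as $-w_0$, then every
 $\nabla(\la)$ occurs exactly once.
\end{cor}

\begin{proof}
The lattice $P(\la,\sg\la)$ has rank $1$ if $\sg\la=\la^*$ and is zero
otherwise. So $R$ has the stated multiplicities. We must show that $R$ equals
$R':=\Ind_{C_G(x)}^G(k)$. Since $H$ lies in the product of $C_G(x)$ with a
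Frobenius kernel of $G$, there is a power $q$ of $2$ such that $f^q\in R$ for
all $f\in R'$.

Let $f\in R'$ be a highest weight vector of weight $\la$. Then $f^q\in R$ is a
highest weight vector of weight $q\la$, whence $\sg\la=\la^*$. So $R$ contains
a highest weight vector $f_0$ of weight $\la$. As $(R:\nabla(q\la))=1$, the
functions $f^q$ and $f_0^q$ are proportional, and hence so are $f$ and $f_0$.
Thus $f\in R$.

If $R'\neq R$, there is a non-zero homomorphism from a Weyl module
$\Delta(\la)$ to $R'/R$. It lifts to $R'$, because
$\Ext^1_G(\Delta(\la),R)=0$ by \cite[II.4.13]{Ja}. The image of the lift is
generated by a highest weight vector and so lies in $R$, a contradiction.
\end{proof}

\subsection{}
Finally, Theorem~\ref{thm:main} can be read in the opposite direction. It
exhibits the indicators of the compact group $K$, whose definition involves
cancellation, as dimensions of spaces of fixed vectors.

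\begin{cor}
 In the setting of Theorem~\ref{thm:main} we have
 \[ \nu_n(\la)=(-1)^{h(\la)}\dim\nabla(\la)^H.\]
 If $\nu_n(\la)$ and $\nu_n(\mu)$ are non-zero, then
 $|\nu_n(\la+\mu)|\geq|\nu_n(\la)|+|\nu_n(\mu)|-1$.
\end{cor}

\begin{proof}
By the tensor identity and Frobenius reciprocity,
$\nabla(\la)^H\cong(\nabla(\la)\otimes R)^G$. This space has dimension
$(R:\nabla(\la^*))=(-1)^{h(\la)}\nu_n(\la)$.

Let $R_\la$ be the space of highest weight vectors of weight $\la$ in $R$,
together with $0$. It has dimension $|\nu_n(\la)|$. Since $R$ is a domain, the
kernel of the multiplication $R_\la\otimes R_\mu\rightarrow R_{\la+\mu}$ meets
the cone of pure tensors only in $0$. That cone has dimension
$\dim R_\la+\dim R_\mu-1$, and $k$ is algebraically closed. So the kernel has
at least this codimension.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} M. Abu-Hamed and S. Gelaki, Frobenius--Schur indicators for
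semisimple Lie algebras. J. Algebra \textbf{315} (2007), 178--191.

\bibitem{AHV} J. Adams, J.-S. Huang and D. A. Vogan, Functions on the model
orbit in $E_8$. Represent. Theory \textbf{2} (1998), 224--263.

\bibitem{AB} V. Alexeev and M. Brion, Toric degenerations of spherical
varieties. Selecta Math. \textbf{10} (2004), 453--478.

\bibitem{BZ} A. Berenstein and A. Zelevinsky, Tensor product multiplicities,
canonical bases and totally positive varieties. Invent. Math. \textbf{143}
(2001), 77--128.

\bibitem{Bre} G. E. Bredon, \emph{Introduction to compact transformation
groups}. Academic Press, 1972.

\bibitem{Bro} M. Brou\'e, On Scott modules and $p$-permutation modules: an
approach through the Brauer morphism. Proc. Amer. Math. Soc. \textbf{93}
(1985), 401--408.

\bibitem{BBR} M. Brun, W. Bruns and T. R\"omer, Cohomology of partially
ordered sets and local cohomology of section rings. Adv. Math. \textbf{208}
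(2007), 210--235.

\bibitem{BG} D. Bump and D. Ginzburg, Generalized Frobenius--Schur numbers.
J. Algebra \textbf{278} (2004), 294--313.

\bibitem{Ca} P. Caldero, Toric degenerations of Schubert varieties.
Transform. Groups \textbf{7} (2002), 51--60.

\bibitem{Co} M. Costantini, A classification of unipotent spherical conjugacy
classes in bad characteristic. Trans. Amer. Math. Soc. \textbf{364} (2012),
1997--2019.

\bibitem{Do} S. Donkin, The normality of closures of conjugacy classes of
matrices. Invent. Math. \textbf{101} (1990), 717--736.

\bibitem{FG} V. Fock and A. Goncharov, Moduli spaces of local systems and
higher Teichm\"uller theory. Publ. Math. IH\'ES \textbf{103} (2006), 1--211.

\bibitem{FK} B. Fontaine and J. Kamnitzer, Cyclic sieving, rotation, and
geometric representation theory. Selecta Math. \textbf{20} (2014), 609--625.

\bibitem{GM} M. Geck and G. Malle, Frobenius--Schur indicators of unipotent
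characters and the twisted involution module. Represent. Theory \textbf{17}
(2013), 180--198.

\bibitem{Ja} J. C. Jantzen, \emph{Representations of algebraic groups}, second
edition. Amer. Math. Soc., 2003.

\bibitem{Ka} M. Kashiwara, Global crystal bases of quantum groups. Duke Math.
J. \textbf{69} (1993), 455--485.

\bibitem{Kos} B. Kostant, Lie group representations on polynomial rings. Amer.
J. Math. \textbf{85} (1963), 327--404.

\bibitem{Ko} R. E. Kottwitz, Involutions in Weyl groups. Represent. Theory
\textbf{4} (2000), 1--15.

\bibitem{La} R. Lawther, Elements of specified order in simple algebraic
groups. Trans. Amer. Math. Soc. \textbf{357} (2005), 221--245.

\bibitem{Li} P. Littelmann, Cones, crystals, and patterns. Transform. Groups
\textbf{3} (1998), 145--179.

\bibitem{Lu76} G. Lusztig, On the finiteness of the number of unipotent
classes. Invent. Math. \textbf{34} (1976), 201--213.

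\bibitem{LuQ} G. Lusztig, \emph{Introduction to quantum groups}.
Birkh\"auser, 1993.

\bibitem{Lu12} G. Lusztig, A bar operator for involutions in a Coxeter group.
Bull. Inst. Math. Acad. Sin. (N.S.) \textbf{7} (2012), 355--404.

\bibitem{LV} G. Lusztig and D. A. Vogan, Hecke algebras and involutions in
Weyl groups. Bull. Inst. Math. Acad. Sin. (N.S.) \textbf{7} (2012), 323--354.

\bibitem{Mar} C. Marion, Varieties of elements of given order in simple
algebraic groups. arXiv:1706.01653.

\bibitem{Ma} O. Mathieu, Filtrations of $G$-modules. Ann. Sci. \'Ecole Norm.
Sup. \textbf{23} (1990), 625--644.

\bibitem{MvdK} V. B. Mehta and W. van der Kallen, A simultaneous Frobenius
splitting for closures of conjugacy classes of nilpotent matrices. Compositio
Math. \textbf{84} (1992), 211--221.

\bibitem{Mu} J. R. Munkres, Topological results in combinatorics. Michigan
Math. J. \textbf{31} (1984), 113--128.

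\bibitem{NPV} D. K. Nakano, B. J. Parshall and D. C. Vella, Support varieties
for algebraic groups. J. Reine Angew. Math. \textbf{547} (2002), 15--49.

\bibitem{Sp} N. Spaltenstein, \emph{Classes unipotentes et sous-groupes de
Borel}. Lecture Notes in Math. 946, Springer, 1982.

\bibitem{SS} T. A. Springer and R. Steinberg, Conjugacy classes. In:
\emph{Seminar on algebraic groups and related finite groups}, Lecture Notes in
Math. 131, Springer, 1970, 167--266.

\bibitem{St} R. P. Stanley, Generalized $H$-vectors, intersection cohomology
of toric varieties, and related results. In: \emph{Commutative algebra and
combinatorics}, Adv. Stud. Pure Math. 11, 1987, 187--213.

\bibitem{TV} D. Treumann and A. Venkatesh, Functoriality, Smith theory, and
the Brauer homomorphism. Ann. of Math. \textbf{183} (2016), 177--228.

\bibitem{We} B. W. Westbury, Invariant tensors and the cyclic sieving
phenomenon. Electron. J. Combin. \textbf{23} (2016); arXiv:0912.1512.

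\end{thebibliography}

\end{document}
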